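\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\XPH}{\operatorname{XPH}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}

\title{When the boundary determines extended persistent homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
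Turner, Robins and Morgan showed that the extended persistence of a Morse height function on a compact $n$-manifold with boundary in $\R^n$ can be read from the boundary, using one sign for each critical point. Jiang, Robins and Turner recently obtained a version for radial functions. We remove the manifold and Morse hypotheses, and we determine how far the function can be changed. For every compact constructible subset of $\R^n$, $n\ge2$, and every direction, the barcode is selected from that of the topological boundary by a linear independence test on local labels. For any tame function on any ambient space, the same test works once two generators per ambient bar are added to the boundary. On an abstract manifold with boundary we give a necessary and sufficient condition for the original sign rule to be correct. Finally, for a proper Morse function that is bounded below on a connected manifold, the boundary determines the barcode of every domain if and only if the function has no saddle. Near any saddle there are arbitrarily many domains with isomorphic boundary germs and different barcodes.
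\end{abstract}

\section{Introduction}

One way to compare shapes in Euclidean space is to filter each of them by a family of functions and compare the resulting barcodes. The persistent homology transform \cite{TMB} does this with the height functions in all directions. The Extended Persistent Homology Transform (XPHT) of Turner, Robins and Morgan \cite{TRM} uses extended persistence \cite{CEH} instead, so that shapes with different Betti numbers are a finite distance apart. Since a barcode is needed for every direction, it is valuable to be able to compute with the boundary of a shape, which is usually much smaller than the shape itself.

The main theorem of \cite{TRM} makes this possible. Suppose that $A\subset\R^n$ is a compact $n$-manifold with boundary and that a height function is Morse on $A$. Each critical point on $\partial A$ has a sign, recording whether the function increases or decreases into $A$. The barcode of $A$ then consists of the bars of $\partial A$ whose birth has the appropriate sign \cite[Theorem 4.18]{TRM}. We call this the \emph{sign rule}. That paper proposes other functions and stratified spaces as directions for further work. Jiang, Robins and Turner \cite{JRT} have since treated radial distance functions, again for manifolds with boundary and under a Morse hypothesis.

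These hypotheses are real restrictions. The XPHT is defined for all compact constructible sets. Even for a polyhedral solid in $\R^3$ the Morse condition can fail on an open set of directions, because a polyhedral monkey saddle survives a small change of direction. It is also natural to ask whether height and radial functions are the first cases of a theorem about all functions.

This paper proves four results.
\begin{enumerate}
\item For \emph{every} compact constructible $A\subset\R^n$, $n\ge 2$, and \emph{every} direction, the barcode of $A$ is obtained from that of $\partial A$ by a rule that only inspects $A$ near $\partial A$ (Theorem~\ref{thm:height}).
\item For \emph{every} tame function on an ambient space $W$, the same rule gives the barcode of $A\subset W$ after we add to $\partial A$ two generators for each bar of $W$ (Theorem~\ref{thm:general}).
\item For a Morse function on any compact manifold with boundary, embedded or not, the sign rule is correct if and only if there is no interior critical point and the two ends of every boundary bar have compatible signs (Theorem~\ref{thm:morse}).
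\item For a proper Morse function that is bounded below on a connected $n$-manifold, $n\geq2$, the boundary determines the barcode of every domain if and only if there is no critical point of index $1,\dots,n-1$ (Theorem~\ref{thm:classification}).
\end{enumerate}
By the last result, the boundary theorem does not extend to general functions, and the extra generators in the second result cannot be dispensed with. A single saddle defeats every method that uses only a neighbourhood of the boundary and the list of critical points inside the domain.

\subsection{Outline of paper}

Section~\ref{sec:extended} expresses extended persistence through filtered chain complexes and introduces the local homology at a parameter. In Section~\ref{sec:selection} we replace signs by labels in local homology and define the selection rule. We bound its error for an arbitrary filtered map and characterise when it is exact. We then specialise to Morse functions on manifolds with boundary.

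Section~\ref{sec:boundary} applies the rule to a subset of an ambient space, first for height functions and then for arbitrary functions. Section~\ref{sec:saddles} constructs the domains near a saddle and proves the classification.

\subsection{Relation to Alexander duality and to signed Morse complexes}

Edelsbrunner and Kerber \cite{EK} relate the extended persistence of two complementary domains in a sphere to that of their common boundary manifold, for a function with two critical points. Our use of the Mayer--Vietoris sequence follows them and \cite{TRM}. Kali\v{s}nik \cite{Kal} extends Alexander duality to parametrized homology. These duality theorems do not say which boundary bars belong to which side. That question is answered in \cite{TRM,JRT} for Morse height and radial functions, and those papers also deal with the degeneracies arising in planar binary images.

We do not claim the positive case of our classification, Proposition~\ref{prop:reeb}, as new. For radial functions it corresponds to the results of \cite{JRT}, and the exchanges of endpoints in it are the latitudinal components and cascades of \cite{EK}. We include a short proof in the form we need. The new part of the classification is the converse.

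Morse complexes with signs on the boundary critical points go back to Barannikov \cite{Bar}. They have been used to study the critical points of extensions of a boundary germ \cite{Lau,Sei,Pus}. We use Barannikov's normal form, but ask for the barcode of an extension. Our comparison of births and deaths along a map is in the spirit of the induced matchings of Bauer and Lesnick \cite{BL}.

\section{Extended persistence modules}\label{sec:extended}

\subsection{Tame functions and filtered complexes}

Homology has coefficients in a fixed field. Given a continuous real function $f$ on a compact space $Y$, write $Y_t$, $Y_{<t}$ and $Y^t$ for the sets where $f\le t$, $f<t$ and $f\ge t$. As in \cite{TRM}, the parameters $(t,\ord)$ are ordered by increasing $t$ and are followed by the parameters $(t,\rel)$, ordered by decreasing $t$. The module $\XPH_k(Y)$ is $H_k(Y_t)$ at $(t,\ord)$ and $H_k(Y,Y^t)$ at $(t,\rel)$. Its intervals $[b,d)$ are the \emph{bars} of degree $k$. A bar is \emph{ordinary} or \emph{relative} if both endpoints are of that type, and \emph{essential} otherwise. The ordinary bars form $\Ord_k(Y)$.

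\begin{definition}
Let $W$ be a compact space with finitely many specified closed subsets. A continuous $f:W\to\R$ is \emph{tame} if there are numbers $s_0<t_1<s_1<\dots<t_\nu<s_\nu$, with $f(W)\subset[t_1,t_\nu]$, such that the following hold when $Y$ is $W$ or a specified subset.
\begin{itemize}
\item The inclusion $Y_s\subset Y_{s'}$ is a homology isomorphism if $(s,s']$ contains no $t_i$, and so is $Y^{s'}\subset Y^s$ if $[s,s')$ contains no $t_i$.
\item All the sets $Y_{s_i}$ and $Y^{s_i}$ are subcomplexes of one finite triangulation of $W$.
\end{itemize}
\end{definition}

We use two standard sources of tame functions. The first is continuous definable functions on compact sets definable in an o-minimal expansion of the real field; as in \cite{TRM}, such sets are called \emph{constructible}. These functions can be triangulated compatibly with finitely many definable subsets \cite{Coste}. This covers the piecewise-linear (PL) and semialgebraic cases. The second is the smooth Morse situations considered below, by Morse theory with boundary \cite{JR,Pus} and the triangulation of stratified sets \cite{Gor}.

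All endpoints of bars lie in the finite ordered set $\Theta$ of parameters $(t_i,\ord)$ and $(t_i,\rel)$. By a \emph{filtered complex} we mean a finite-dimensional acyclic chain complex $K$ with increasing subcomplexes $K_\theta$, $\theta\in\Theta$, the last of which is $K$. We write $\theta^-$ for the predecessor of $\theta$, with $K_{\theta^-}=0$ for the first parameter. The spaces $H_k(K_\theta)$ form a module $\XPH_k(K)$.

Following the cone construction of \cite{CEH}, let $K(Y)$ be $C_k(Y)\oplus C_{k-1}(Y)$ in degree $k$, using simplicial chains, with $\partial(c,c')=(\partial c+c',-\partial c')$. Filter it by
\[
K(Y)_{(t_i,\ord)}=C_*(Y_{s_i})\oplus0,\qquad
K(Y)_{(t_i,\rel)}=C_*(Y)\oplus C_{*-1}(Y^{s_{i-1}}).
\]
Then $K(Y)$ has the same bars as $Y$, and we write $Y$ for $K(Y)$ in the notation below.

A \emph{window} is a set $J=[a,d]$ of consecutive parameters, and $K_J=K_d/K_{a^-}$. A bar \emph{lies in} $J$ if both its endpoints do. Let $N_k(K;J)$ be the number of degree $k$ bars lying in $J$. By inclusion--exclusion, the numbers $N_k(K;J')$ for $J'\subset J$ determine the bars lying in $J$.

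If $W=A\cup B$ and $X=A\cap B$ are all specified subsets, then for every window we have the exact Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
0\to K(X)_J\xrightarrow{\,x\mapsto(x,-x)\,}K(A)_J\oplus K(B)_J\xrightarrow{\,+\,}K(W)_J\to0 .
\end{equation}

\subsection{Local homology and representatives of bars}

The \emph{local homology} of $K$ at $\theta$ is $E_k(K;\theta)=H_k(K_\theta/K_{\theta^-})$. For a space,
\begin{equation}\label{eq:local}
\begin{aligned}
E_k(Y;(t_i,\ord))&=H_k(Y_{s_i},Y_{s_{i-1}}),\\
E_k(Y;(t_i,\rel))&=H_{k-1}(Y^{s_{i-1}},Y^{s_i}).
\end{aligned}
\end{equation}

Every filtered complex has a \emph{normal form} \cite{Bar,ZC}. This is a homogeneous basis consisting of pairs $(z_I,c_I)$ with $\partial c_I=z_I$, such that each $K_\theta$ is spanned by the basis elements it contains. It is produced by the usual persistence algorithm. If $z_I$ enters at $b$ and $c_I$ enters at $d>b$, the pair is a bar $I=[b,d)$ of degree $\deg z_I$. Pairs with $b=d$ contribute nothing. The classes of the $z_I$ for bars born at $\theta$ and of the $c_I$ for bars dying at $\theta$ form a basis of $E_*(K;\theta)$.

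We need two families of subspaces of local homology. For $b\le d$ and $a\le d$ put
\begin{align*}
D_k(K;b,d)&=\operatorname{im}\big(\partial:H_{k+1}(K_d/K_b)\to E_k(K;b)\big),\\
Z_{k+1}(K;a,d)&=\operatorname{im}\big(H_{k+1}(K_{[a,d]})\to E_{k+1}(K;d)\big).
\end{align*}

\begin{lemma}\label{lem:count}
The classes $[z_I]$ of the degree $k$ bars born at $b$ and dying no later than $d$ form a basis of $D_k(K;b,d)$. The space $Z_{k+1}(K;a,d)$ has as a basis the $[z_I]$ of the degree $k+1$ bars born at $d$, together with the $[c_I]$ of the degree $k$ bars dying at $d$ and born before $a$. Hence, for $J=[a,e]$,
\[
N_k(K;J)=\sum_{b\in J}\dim D_k(K;b,e)=\sum_{d\in J}\codim Z_{k+1}(K;a,d).
\]
\end{lemma}

\begin{proof}
The space $D_k(K;b,d)$ consists of the classes of cycles in $K_b$ that bound in $K_d$. These cycles are spanned by the $z_I\in K_b$ with $c_I\in K_d$. The space $Z_{k+1}(K;a,d)$ consists of the classes of chains in $K_d$ with boundary in $K_{a^-}$. These chains are spanned by the $z_I\in K_d$ and the $c_I\in K_d$ with $z_I\in K_{a^-}$. Passing to local homology gives the two bases, and the formula follows.
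\end{proof}

The next lemma justifies the word ``local''.

\begin{lemma}\label{lem:local}
Let $A$ be a compact subset of a smooth manifold, with topological boundary $X$. Suppose that $f$ is tame on $A$ and is a smooth submersion outside a closed set $\Sigma$. Put $t=t_i$ and $S=A\cap(X\cup\Sigma)\cap f^{-1}(t)$. Then inclusions induce an isomorphism
\[
E_k(A;(t,\ord))\cong H_k(A_t,A_t\setminus S).
\]
The same holds at $(t,\rel)$, with $H_{k-1}(A^t,A^t\setminus S)$.
\end{lemma}

\begin{proof}
By tameness, $E_k(A;(t,\ord))\cong H_k(A_t,A_{<t})$. Let $V$ be the open set $A\setminus(X\cup\Sigma)$. The sets $A_{<t}$ and $V_t$ form an open cover of $A_t\setminus S$, so excision gives $H_*(A_t\setminus S,A_{<t})\cong H_*(V_t,V_{<t})$. This vanishes, since $V_t$ is a manifold with boundary whose interior is $V_{<t}$. Now use the exact sequence of the triple. For the relative parameter replace $f$ by $-f$.
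\end{proof}

By excision, these groups can be computed in any neighbourhood of $S$ in $A$, and the class of a chain depends only on its part near $S$.

\section{Selecting bars by their labels}\label{sec:selection}

\subsection{The selection rule}

Let $\alpha:K\to K'$ be a filtered chain map, and let $\lambda:E_*(K;\theta)\to E_*(K';\theta)$ be the induced maps. The main example is the inclusion $K(\partial A)\to K(A)$. Fix a normal form of $K$.

\begin{definition}
The \emph{label} of a degree $k$ bar $I=[b,d)$ of $K$ is $\lambda[z_I]\in E_k(K';b)$. The \emph{selection rule} lists the degree $k$ bars born at $b$ in order of increasing death, breaking ties arbitrarily. It selects a bar if its label is not in the span of the labels of the earlier bars in the list.
\end{definition}

For $J=[a,e]$ define
\[
L_k(J)=\sum_{b\in J}\dim\lambda D_k(K;b,e),\qquad
U_k(J)=\sum_{d\in J}\codim\lambda Z_{k+1}(K;a,d),
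\]
where the codimension is taken in $E_{k+1}(K';d)$. Both numbers are computed from the normal form of $K$ and the local maps $\lambda$. By Lemma~\ref{lem:count}, $L_k(J)$ is the number of selected degree $k$ bars lying in $J$. In particular, the multiset of selected bars does not depend on any choices.

\begin{theorem}\label{thm:bounds}
For every degree $k$ and window $J$,
\[
L_k(J)\le N_k(K';J)\le U_k(J).
\]
Suppose that $H_{k+1}(K_{J'})\to H_{k+1}(K'_{J'})$ is surjective for every window $J'\subset J$. Then both inequalities are equalities, and the degree $k$ bars of $K'$ lying in $J$ are exactly the selected ones.
\end{theorem}

\begin{proof}
The maps defining $D_k$ and $Z_{k+1}$ are natural, so
\begin{equation}\label{eq:natural}
\lambda D_k(K;b,d)\subset D_k(K';b,d),\qquad
\lambda Z_{k+1}(K;a,d)\subset Z_{k+1}(K';a,d).
\end{equation}
With Lemma~\ref{lem:count} this gives the inequalities. Under the surjectivity hypothesis, both inclusions are equalities whenever $a,b,d\in J$. Thus $L_k(J')=N_k(K';J')=U_k(J')$ for all $J'\subset J$, and these numbers determine the bars.
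\end{proof}

The rule can therefore certify its own output. The next theorem shows that this certificate is never missing when the rule is correct.

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item[(a)] The selected bars are the bars of $K'$, in every degree.
\item[(b)] $\XPH_*(K)\to\XPH_*(K')$ is a split surjection of persistence modules.
\item[(c)] $H_*(K_J)\to H_*(K'_J)$ is surjective for every window $J$.
\item[(d)] $L_k(J)=U_k(J)$ for all $k$ and $J$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:bounds} gives (c)$\Rightarrow$(d)$\Rightarrow$(a). For the other implications let $P_k(K;b,d)$ be the kernel of $H_k(K_b)\to H_k(K_d)$.

Assume (a). By comparing dimensions, the first inclusion in \eqref{eq:natural} is always an equality. The sequence
\[
P_k(K;b^-,d)\to P_k(K;b,d)\to D_k(K;b,d)\to0
\]
is exact and natural. Induction on $b$ therefore shows that $P_k(K;b,d)\to P_k(K';b,d)$ is surjective. For each bar $[b,d)$ of $K'$, lift its generator to $P_k(K;b,d)$. The lift defines a morphism from that interval module to $\XPH_k(K)$, and the sum of these morphisms is a section. This proves (b).

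Assume (b). In the natural exact sequence
\[
0\to\coker\big(H_{k+1}(K_b)\to H_{k+1}(K_d)\big)\to H_{k+1}(K_d/K_b)\to P_k(K;b,d)\to0,
\]
a split surjection of modules induces surjections on the two outer terms. It therefore does so on the middle term, which proves (c).
\end{proof}

\subsection{Morse functions on manifolds with boundary}\label{ssec:morse}

Let $M$ be a compact smooth $n$-manifold with boundary. Call $f:M\to\R$ \emph{Morse} if $df\neq0$ along $\partial M$, and the critical points of $f$ and of $f|_{\partial M}$ are non-degenerate and have distinct values. Near a critical point $p$ of $f|_{\partial M}$ there is a chart with $x_1\ge0$ in which
\[
f=f(p)+\eta x_1+g(x_2,\dots,x_n),
\]
where $g$ is a non-degenerate quadratic form. The number $\eta=\pm1$ is the \emph{sign} of $p$. The results of this subsection also hold, with the same proofs, for the PL Morse functions of \cite{TRM}, for which absolute values replace the squares in $g$.

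\begin{definition}
The parameter $(f(p),\ord)$ is \emph{active} if $p$ has sign $+1$, and $(f(p),\rel)$ is \emph{active} if $p$ has sign $-1$. The other parameter of $p$ is \emph{inactive}. A bar of $\partial M$ is \emph{mixed} if exactly one of its endpoints is active. The \emph{signed barcode} is the barcode of $\partial M$ together with the signs of all endpoints. The \emph{sign rule} keeps the bars with active birth.
\end{definition}

We say that $(M,f)$ and $(M',f')$ have \emph{isomorphic boundary germs} if a diffeomorphism between neighbourhoods of their boundaries carries $f$ to $f'$. In that case their signed barcodes agree.

We recall the local homology of a Morse function; see \cite{JR}, \cite[Section 1]{Pus} and \cite[Section 4.1]{TRM}. At each of the two parameters of a boundary critical point, $E_*(\partial M;\theta)$ is one-dimensional. Moreover:
\begin{itemize}
\item at an active parameter, $\lambda:E_*(\partial M;\theta)\to E_*(M;\theta)$ is an isomorphism;
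\item at an inactive parameter, $E_*(M;\theta)=0$;
\item for an interior critical point of index $j$, $E_*(\partial M;\theta)=0$ and $E_*(M;\theta)$ is one-dimensional, in degree $j$ at the ordinary parameter and in degree $n-j+1$ at the relative one.
\end{itemize}
Indeed, the ordinary local homology at $t=f(p)$ is that of $(M_t,M_t\setminus\{p\})$. If $\eta=1$, shrinking $x_1$ to zero retracts this pair locally into $\partial M$. If $\eta=-1$, then $M_t$ is locally a manifold with $p$ on its boundary. The relative statements follow by using $-f$.

Consequently the selection rule for $K(\partial M)\to K(M)$ is the sign rule. This is the rule of \cite[Theorem 4.18]{TRM}, where the index attached to a relative birth should read $n-k$ because of the shift in \eqref{eq:local}. Let $C_k(M;J)$ be the number of parameters $\theta\in J$ of interior critical points for which $E_k(M;\theta)\neq0$.

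\begin{theorem}\label{thm:morse}
Let $f$ be a Morse function on a compact manifold $M$ with boundary.
\begin{enumerate}
\item Among the degree $k$ bars of $\partial M$ lying in a window $J$, let $\beta$ be the number with active birth and $\delta$ the number with active death. Then
\[
\beta\le N_k(M;J)\le\delta+C_{k+1}(M;J).
\]
\item Suppose that $C_{k+1}(M;J)=0$ and that no degree $k$ bar of $\partial M$ lying in $J$ has inactive birth and active death. Then the sign rule gives exactly the degree $k$ bars of $M$ lying in $J$.
\item The sign rule gives the barcode of $M$ in all degrees if and only if $f$ has no interior critical point and no bar of $\partial M$ is mixed.
\end{enumerate}
\end{theorem}

\begin{proof}
The description of local homology and Lemma~\ref{lem:count} give $L_k(J)=\beta$ and $U_k(J)=\delta+C_{k+1}(M;J)$. So (1) is Theorem~\ref{thm:bounds}. Under the hypotheses of (2) we have $U_k(J')\le L_k(J')$ for every $J'\subset J$. Hence $L_k(J')=N_k(M;J')$ for all these windows, which proves (2). Taking $J=\Theta$ proves the ``if'' part of (3).

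Conversely, suppose that the sign rule is correct. The endpoints of the bars of $M$ are precisely the active parameters and the parameters of interior critical points. The latter are not endpoints of bars of $\partial M$, so there are none. A bar of $\partial M$ with active birth is a bar of $M$, so its death is active. An active death is an endpoint of some bar of $M$. That bar must be the unique bar of $\partial M$ with this endpoint, so its birth is active. Thus no bar is mixed.
\end{proof}

\begin{example}
Both bounds in (1) can be attained by a single boundary germ. For $n\ge2$ take
\[
M=S^{n-1}\times([1,4]\sqcup[2,3]),\qquad M'=S^{n-1}\times([1,3]\sqcup[2,4]),
\]
with $f(x,t)=t+\epsilon x_1$ and $0<\epsilon<1/4$. There are no interior critical points and the boundary germs are isomorphic. The window $J=[(2-\epsilon,\ord),(4+\epsilon,\rel)]$ contains one boundary bar of degree $0$, and it has inactive birth and active death. So $\beta=0$ and $\delta=1$, while $N_0(M;J)=0$ and $N_0(M';J)=1$.
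\end{example}

\section{Relating the extended persistence of a set to that of its boundary}\label{sec:boundary}

Throughout this section $W=A\cup B$ and $X=A\cap B$, and $f$ is tame on $W$ with these specified subsets. In the main case $B=W\setminus\Int A$, so that $X$ is the topological boundary of $A$.

\subsection{Height functions on constructible sets}

\begin{proposition}\label{prop:cover}
Suppose that $H_{k+1}(K(B)_J)\to H_{k+1}(K(W)_J)$ is surjective. Then so is $H_{k+1}(K(X)_J)\to H_{k+1}(K(A)_J)$.
\end{proposition}

\begin{proof}
Given a class $u$ for $A$, choose a class $u'$ for $B$ such that $u+u'$ maps to zero for $W$. By the long exact sequence of \eqref{eq:MV}, the pair $(u,u')$ comes from $X$.
\end{proof}

\begin{theorem}\label{thm:height}
Let $A\subset\R^n$, $n\ge2$, be a compact constructible set with topological boundary $X$. Let $v$ be any unit vector and $f(x)=x\cdot v$. Then $\XPH_*(X)\to\XPH_*(A)$ is a split surjection, and in every degree the bars of $A$ are exactly the bars of $X$ chosen by the selection rule. The labels can be computed in an arbitrarily small neighbourhood of $X$ in $A$. The same holds for a compact smooth $n$-manifold with boundary $A\subset\R^n$ on which $f$ is Morse.
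\end{theorem}

\begin{proof}
Let $W$ be a closed ball with $A$ in its interior, and put $B=W\setminus\Int A$. Since $n\ge2$, there is a great semicircle $\gamma\subset\partial W\subset B$ from the lowest point of $W$ to the highest. Include $\gamma$ among the specified subsets. For every $t$, the sets $\gamma_t$ and $W_t$ are both empty or both contractible, and the same is true of $\gamma^t$ and $W^t$. So $K(\gamma)\to K(W)$ is a homology isomorphism at every parameter, and hence on every window.

This map factors through $K(B)$. By Proposition~\ref{prop:cover}, the inclusion $K(X)\to K(A)$ satisfies condition (c) of Theorem~\ref{thm:criterion}, and therefore also (a) and (b). The claim about labels is Lemma~\ref{lem:local} with $\Sigma=\emptyset$.
\end{proof}

\begin{example}
Let $A$ be a polyhedron and suppose its vertices have distinct heights. The local homology in degree $k$ at the ordinary parameter of a vertex $p$ is $\widetilde H_{k-1}$ of the lower link of $p$. The map $\lambda$ is induced by including the lower link in $X$ into the lower link in $A$. At a monkey saddle of a solid in $\R^3$, the lower link in $X$ has three components, so $E_1(X;\theta)$ is two-dimensional. The map $\lambda$ records which of the three are joined in the lower link in $A$. Its rank can be $0$, $1$ or $2$, so it cannot be encoded by one sign.
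\end{example}

Theorems~\ref{thm:morse} and~\ref{thm:height} together show that the embedding matters only through the signed barcode.

\begin{corollary}
Let $f$ be a Morse function without interior critical points on a compact manifold $M$. Suppose its boundary germ is isomorphic to that of a Morse height function on a compact $n$-manifold with boundary $A\subset\R^n$, $n\geq 2$. Then $M$ and $A$ have the same barcode, and in particular the same Betti numbers, over every field.
\end{corollary}

\begin{proof}
The sign rule is correct for $A$ by Theorem~\ref{thm:height}. By Theorem~\ref{thm:morse}(3), the common signed barcode has no mixed bar, and so the rule is also correct for $M$.
\end{proof}

\subsection{Arbitrary functions}

For a general function the bars of $W$ interact with those of $X$. We now describe this interaction exactly.

Choose a subcomplex $Q\subset K(W)$, with the induced filtration, whose inclusion is a homology isomorphism at every parameter. If $W$ has $r$ bars, we can take the span of the corresponding pairs in a normal form of $K(W)$. This has dimension $2r$ and does not involve $A$. For a Morse function on a closed manifold, $r$ is the number of critical points.

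For $\xi\in K(W)$, let $\pi\xi\in K(A)$ be the part of $\xi$ carried by simplices that are not in $B$. Put
\[
\tau=\partial\pi-\pi\partial=(1-\pi)\partial-\partial(1-\pi).
\]
The first expression takes values in $K(A)$ and the second in $K(B)$, so $\tau$ takes values in $K(X)$. It preserves the filtration and satisfies $\partial\tau+\tau\partial=0$. It also vanishes on simplices with no face in $X$. We think of $\tau\xi$ as the intersection of $\xi$ with $X$.

\begin{definition}
The \emph{augmented boundary complex} is $\widehat K=K(X)\oplus Q$, with the direct sum filtration and the differential
\[
\partial(x,\xi)=(\partial x+\tau\xi,\ \partial\xi).
\]
Define $\alpha:\widehat K\to K(A)$ by $\alpha(x,\xi)=x+\pi\xi$.
\end{definition}

\begin{theorem}\label{thm:general}
For every tame $f$, the map $\alpha$ is a filtered chain map and
\[
\XPH_*(\widehat K)\cong\XPH_*(A)\oplus\XPH_*(B).
\]
In every degree, the bars of $A$ are exactly the bars of $\widehat K$ chosen by the selection rule for $\alpha$.
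\end{theorem}

\begin{proof}
We have $\alpha\partial(x,\xi)=\partial x+\tau\xi+\pi\partial\xi=\partial(x+\pi\xi)$, so $\alpha$ is a chain map. Therefore $\alpha'(x,\xi)=\xi-\alpha(x,\xi)=(1-\pi)\xi-x$ is a filtered chain map to $K(B)$. For each window there is a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&K(X)_J&\to&\widehat K_J&\to&Q_J&\to&0\\
&&\big\|&&\big\downarrow{\scriptstyle(\alpha,\alpha')}&&\big\downarrow&&\\
0&\to&K(X)_J&\to&K(A)_J\oplus K(B)_J&\to&K(W)_J&\to&0.
\end{array}
\]
The right-hand map is a homology isomorphism, so the middle one is too, by the five lemma. This shows that $\widehat K$ is acyclic and gives the stated isomorphism. It also shows that $\alpha$ satisfies condition (c) of Theorem~\ref{thm:criterion}.
\end{proof}

In the setting of Lemma~\ref{lem:local}, the labels here can be computed near $X$ and the critical set of $f$.

\begin{example}
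Let $A\subset\R^n$, $n\ge2$, be any compact constructible set, and let $f$ be the distance to any point $o$, which may lie on $X$. Let $W$ be a large ball centred at $o$, with fundamental chain $\omega$. Let $\gamma$ be a radius from $o$ to $e\in\partial W$, taken to be a subcomplex. The ball has two bars, and we can take $Q$ to be spanned by
\[
(o,0),\qquad(-\gamma,e),\qquad(\omega,-\partial\omega),\qquad(0,\omega).
\]
So four extra generators suffice. Their images under $\tau$ are given by the oriented boundary cycle $\partial\pi\omega$ and the signed points at which $\gamma$ enters and leaves $\Int A$. This computes radial extended persistence without the manifold and genericity hypotheses of \cite{JRT}.
\end{example}

If the extra generators are ignored, the resulting error is bounded independently of the shape. By a \emph{Morse domain} in a smooth $n$-manifold we mean a compact $n$-dimensional submanifold with non-empty boundary on which $f$ is Morse.

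\begin{corollary}
Let $A$ be a Morse domain in a closed manifold $W$. Suppose that all critical points of $f$ and $f|_X$ are non-degenerate and have distinct values. If the sign rule returns $\beta$ bars of degree $k$ lying in $J$, then
\[
0\le N_k(A;J)-\beta\le C_{k+1}(W;J).
\]
\end{corollary}

\begin{proof}
Each parameter of a critical point of $f|_X$ is active for exactly one of $A$ and $B$. So Theorem~\ref{thm:morse}(1) gives $N_k(A;J)\ge\beta$ and $N_k(B;J)\ge N_k(X;J)-\beta$. For $K(X)\to K(A)\oplus K(B)$, the map $\lambda$ is an isomorphism at all these parameters. The upper bound of Theorem~\ref{thm:bounds} thus gives $N_k(A;J)+N_k(B;J)\le N_k(X;J)+C_{k+1}(W;J)$. Now subtract.
\end{proof}

\section{Which functions allow recovery from the boundary}\label{sec:saddles}

In this section $W$ is a smooth manifold without boundary, of dimension $n\ge2$. A \emph{saddle} is a non-degenerate critical point of index $j$ with $1\le j\le n-1$.

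\subsection{Functions with two critical points}

Suppose that $W$ is closed and that $f$ is Morse with only a minimum $p$ and a maximum $q$. Then $W$ is homeomorphic to a sphere \cite{Mil}. Its bars are $[(f(p),\ord),(f(q),\rel))$ in degree $0$ and $[(f(q),\ord),(f(p),\rel))$ in degree $n$.

Let $A$ be a Morse domain with boundary $X$. A component $Y$ of $X$ has a \emph{range} $f(Y)=[u,w]$. It contributes the essential bars $[(u,\ord),(w,\rel))$ in degree $0$ and $[(w,\ord),(u,\rel))$ in degree $n-1$. So the ranges, and the signs at their ends, can be read from the signed barcode.

\begin{proposition}[compare \cite{EK,JRT}]\label{prop:reeb}
The barcode of $A$ is obtained from the signed barcode of $X$ as follows.
\begin{enumerate}
\item Let $[u_i,w_i]$, $1\le i\le\ell$, be the ranges whose two ends have the same sign, with $u_1<\dots<u_\ell$. Put $u_0=f(p)$ and $w_{\ell+1}=f(q)$. Replace their essential bars of degree $0$ by $[(u_i,\ord),(w_{i+1},\rel))$ for $0\le i\le\ell$.
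\item Let $[u'_i,w'_i]$, $1\le i\le m$, be the ranges that are maximal under inclusion, in increasing order. Replace their essential bars of degree $n-1$ by $[(w'_i,\ord),(u'_{i+1},\rel))$ for $i<m$, and $[(w'_m,\ord),(f(q),\ord))$. Add the bar $[(u'_1,\rel),(f(p),\rel))$ in degree $n$.
\item Keep the bars whose birth is active or is a parameter of a critical point of $f$ in $A$. Here $p\in A$ if and only if the lowest point of $X$ has sign $-1$, and $q\in A$ if and only if the highest point has sign $+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=W\setminus\Int A$. Gradient lines join each point to $p$ and to $q$ by paths on which $f$ is strictly monotone. This gives the criteria for $p,q\in A$. At each parameter only one of $A$ and $B$ has non-zero local homology, so step 3 separates the bars of $A$ from those of $B$. It remains to show that steps 1 and 2 give the barcode of $\XPH_*(A)\oplus\XPH_*(B)$.

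There are no relative bars in degree $0$. Since $f$ has no critical point of index $1$, we have $H_1(K(W)_J)=0$ for every window of ordinary parameters. By Proposition~\ref{prop:cover} and Theorem~\ref{thm:bounds}, the sign rule gives both $\Ord_0(A)$ and $\Ord_0(B)$. Their union is $\Ord_0(X)$.

The essential bars of degree $0$ are given by the ranges of the closures of the components of $W\setminus X$, which we call regions. Each component $Y$ of $X$ separates $W$ into two parts, so the regions are the vertices of a tree whose edges are the components of $X$. By following the monotone paths we see two things. First, the minimum of a region not containing $p$ is the minimum of its edge leading towards $p$, and similarly for maxima and $q$. Second, $p$ lies on the lower side of $Y$ at its lowest point, and $q$ lies on the upper side at its highest point. So the two signs of $Y$ agree exactly when $Y$ separates $p$ from $q$. The separating components form the path from $p$ to $q$ in the tree, and their minima increase along it. A region off this path has the range of the edge leading towards the path. The regions on the path have ranges $[u_i,w_{i+1}]$. This proves step 1.

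For positive degrees we use the Mayer--Vietoris sequence of persistence modules. It gives $\XPH_k(X)\cong\XPH_k(A)\oplus\XPH_k(B)$ for $0<k<n-1$. In degree $n-1$, the direct sum is the cokernel of $\Delta:\XPH_n(W)\to\XPH_{n-1}(X)$. The image of $\Delta$ is generated by $\sum_Y[Y]$ at $(f(q),\ord)$, and $[Y]$ generates the essential bar of $Y$ in this degree.

Assign each component to one whose range is maximal and contains its own, with maximal components assigned to themselves. Let $e_i$ be the sum of the classes $[Y]$ assigned to the $i$th maximal component. Then $e_i$ has the same birth and death as the class of that component, and can replace it in the interval decomposition. Put $g_0=0$ and $g_i=e_1+\dots+e_i$, which is born at $(w'_i,\ord)$. In the cokernel the relations are $g_m=0$ at $(f(q),\ord)$, and $g_i=g_{i-1}$ at $(u'_i,\rel)$. The latter occur in order of decreasing $i$, so they are equivalent to $g_{i-1}=0$ at $(u'_i,\rel)$. This gives the bars of degree $n-1$ in step 2.

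Finally, $\ker\Delta$ is the interval $[(u'_1,\rel),(f(p),\rel))$, and
\[
0\to\XPH_n(X)\to\XPH_n(A)\oplus\XPH_n(B)\to\ker\Delta\to0
\]
is exact. The left term vanishes from $(u'_1,\rel)$ onwards, since $u_1'=\min f(X)$, and the right term vanishes before that parameter. So the sequence splits. There are no bars in higher degrees.
\end{proof}

\subsection{Domains near a saddle}

The idea of the next construction is to take a domain with several legs and to let the saddle act on a different leg each time. The boundary cannot detect which leg was chosen.

\begin{theorem}\label{thm:saddle}
Let $p$ be a saddle of index $j$ of a smooth function $f:W\to\R$, and let $\ell\ge2$. Every neighbourhood of $p$ contains Morse domains $A_1,\dots,A_\ell$ such that:
\begin{enumerate}
\item each $A_i$ contains $p$ and no other critical point of $f$;
\item their boundary germs are all isomorphic;
\item the modules $\Ord_{j-1}(A_i)$ are pairwise non-isomorphic, over every field.
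\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=n-j\geq1$. By the Morse lemma and a dilation, it is enough to construct the domains for $f(x,y)=|y|^2-|x|^2$ on $\R^j\times\R^m$.

\emph{The domains.} Choose $e_1,\dots,e_\ell\in\R^m$ such that the balls $\{|w-e_a|^2\le a+\frac12\}$ are disjoint, and a closed ball $S$ containing these in its interior. Choose a smooth proper function $\phi:\R^m\to\R$ that equals $|w-e_a|^2-a$ on the $a$th ball and exceeds $\frac12$ outside these balls. We also require that $\phi<1$ on $S$ and that $3$ is a regular value. Let $\Omega\subset\R^m\times\R$ be the set $\{(w,t):\phi(w)\le t\le3\}$, with its corner rounded off within $\{\phi>2\}$. This is a smooth compact domain with $\ell$ legs and a flat top. Define
\[
\Pi_i(x,y)=\big(e_i+|x|\,y,\ f(x,y)\big),\qquad \rho_i=\{e_i\}\times[0,\infty),\qquad A_i=\Pi_i^{-1}(\Omega).
\]
If $\Pi_i(x,y)=(w,t)$, then
\[
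|x|^2+|y|^2=\sqrt{t^2+4|w-e_i|^2},\qquad 2|x|^2=\sqrt{t^2+4|w-e_i|^2}-t.
\]
It follows that $\Pi_i$ is proper, that $\Pi_i^{-1}(\rho_i)=\{x=0\}$, and that
\[
G_i=\big(x/|x|,\ \Pi_i\big):\{x\ne0\}\to S^{j-1}\times(\R^{m+1}\setminus\rho_i)
\]
is a diffeomorphism. The ray $\rho_i$ starts in the interior of $\Omega$ and meets $\partial\Omega$ only in the flat top. Near the preimage of that point, $A_i$ coincides with $\{f\le3\}$. So $A_i$ is a compact smooth domain with the origin in its interior.

\emph{The boundary germs.} The compact set
\[
\Gamma=(S\times\{2\})\cup(\{e_1,\dots,e_\ell\}\times[0,2])
\]
lies in the interior of $\Omega$. Let $V=\R^{m+1}\setminus\Gamma$ and $V_i=\Pi_i^{-1}(V)$. Then $V_i$ is an open neighbourhood of $\partial A_i$ that omits the origin.

Choose a diffeomorphism $\psi_i$ of $\R^m$ that is supported in the interior of $S$ and is translation by $e_i-e_1$ near $e_1$. Define $\Psi_i:V\to V$ to be $\psi_i\times\id$ where $t>2$, and the identity where $t\le2$. This is a diffeomorphism, because $S\times\{2\}$ has been removed. It preserves $t$. It also preserves $\Omega\cap V$, since each slice of $\Omega$ above level $2$ either contains $S$ or is empty. Finally, it carries $\rho_1\cap V$ onto $\rho_i\cap V$. Therefore
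\[
\Phi_i=G_i^{-1}\circ(\id\times\Psi_i)\circ G_1
\]
is a diffeomorphism from $V_1\setminus\{x=0\}$ to $V_i\setminus\{x=0\}$. Near $V_1\cap\{x=0\}=\{x=0,\ |y|^2>2\}$ we have $\Psi_i\circ\Pi_1=\Pi_i$, so $\Phi_i$ is the identity there. Hence $\Phi_i$ extends to a diffeomorphism $V_1\to V_i$ that preserves $f$ and carries $A_1\cap V_1$ onto $A_i\cap V_i$.

\emph{The barcodes.} For $s\le\frac12$, the part of $\Omega$ with $t\le s$ is the disjoint union of the convex sets $P_a(s)=\{|w-e_a|^2-a\le t\le s\}$. The set $P_a(s)$ is non-empty exactly when $s\ge-a$. If $a\ne i$ or $s<0$, it misses $\rho_i$, and its preimage under $\Pi_i$ is $S^{j-1}\times P_a(s)$. On the other hand, the preimage of $P_i(0)$ contains the disc $\{y=0,\ |x|^2\le i\}$. The boundary of this disc is the sphere over the lowest point of the $i$th leg.

Consider the sublevel set barcode of $A_i$ in degree $j-1$. We have shown that it contains $[-i,0)$, and that every other bar born at a negative value survives to level $\frac12$. This includes the case $j=1$, where each leg gives two components and the disc joins the two over the $i$th leg. The point $(-i,0)$ is therefore at sup-norm distance at least $\frac12$ from the diagonal, and from every point in the diagram of $A_{i'}$ for $i'\ne i$.

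\emph{Making $f$ Morse.} Approximate $f|_{\partial A_1}$ in the smooth topology by a Morse function $f'$ whose critical values are distinct and non-zero. Choose a vector field $\zeta$ near $\partial A_1$ with $df(\zeta)=1$, and move each boundary point along $\zeta$ for time $f'-f$. If the approximation is close enough, this extends to a diffeomorphism $h_1$ with compact support in $V_1$ and $\|f\circ h_1-f\|_\infty<\frac14$. Let $h_i=\Phi_ih_1\Phi_i^{-1}$, extended by the identity.

The sets $h_i(A_i)$ are Morse domains containing the origin, and the maps $\Phi_i$ still identify their boundary germs. The barcode of $f$ on $h_i(A_i)$ is that of $f\circ h_i$ on $A_i$, and $\|f\circ h_i-f\|_\infty<\frac14$. For continuous functions on a finite polyhedron, the bottleneck distance between diagrams is at most the sup-norm distance between the functions \cite{CSGO}. Hence $h_i(A_i)$ has a finite bar at distance less than $\frac14$ from $(-i,0)$, and no other $h_{i'}(A_{i'})$ has such a bar. These are the required domains.
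\end{proof}

\subsection{The classification}

We say that some data \emph{determine} the barcode if any two Morse domains in $W$ with the same data have the same barcode.

\begin{theorem}\label{thm:classification}
Let $W$ be a connected smooth $n$-manifold without boundary, $n\ge2$. Let $f:W\to\R$ be smooth, proper and bounded below, with non-degenerate critical points. The following are equivalent.
\begin{enumerate}
\item[(a)] The function $f$ has no saddle.
\item[(b)] The signed barcode of $\partial A$ determines the barcode of $A$.
\item[(c)] The boundary germ of $A$, together with the set of critical points of $f$ lying in $A$, determines the barcode of $A$.
\end{enumerate}
Moreover, for $0\le k\le n-2$, the data in (c) determine $\Ord_k(A)$ if and only if $f$ has no critical point of index $k+1$. In that case $\Ord_k(A)$ is given by the sign rule.
\end{theorem}

\begin{proof}
The boundary germ determines the signed barcode, so (b) implies (c). Theorem~\ref{thm:saddle} shows that (c) implies (a).

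Assume (a). Components of sublevel sets can merge only at critical points of index $1$. Since $W$ is connected, there is exactly one minimum. The sublevel sets are then discs until a maximum is reached, if there is one, and at that point the sublevel set is all of $W$. If $W$ is compact, Proposition~\ref{prop:reeb} gives (b). Otherwise, given two domains, choose a sublevel disc $W_T$ containing both in its interior. Double this disc, using $2T-f$ on the second copy, and apply Proposition~\ref{prop:reeb} to the double.

For the last statement, a critical point of index $k+1$ is a saddle, and Theorem~\ref{thm:saddle} applies. Suppose there is none. Replace $W$ by a regular sublevel set containing $A$ in its interior. Then $E_{k+1}(W;\theta)=0$ at every ordinary parameter, so $H_{k+1}(K(W)_J)=0$ for every window of ordinary parameters. Proposition~\ref{prop:cover} and Theorem~\ref{thm:bounds} show that the sign rule gives $\Ord_k(A)$.
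\end{proof}

\section{Future directions}

Theorem~\ref{thm:general} applies to every tame function, but the classification in Theorem~\ref{thm:classification} concerns smooth domains and proper functions with non-degenerate critical points. It would be useful to extend it to functions such as the distance to a line, whose minimum set is not compact.

When the boundary has mixed bars, Theorem~\ref{thm:morse} bounds the barcode of a filling but does not list the possibilities. Describing all the barcodes of extensions of a given germ without critical points remains a natural refinement of the extension problem studied in \cite{Bar,Sei,Pus}.

\end{document}
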